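\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Open problem}

\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{The minimal hereditary classes of unbounded shrub-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrub-depth is an analogue of tree-depth for dense graphs, and it is bounded in the same classes as rank-depth.
Alecu, Lozin and Malyshev conjectured that the minimal hereditary classes of unbounded shrub-depth are the chain graphs,
their complements, the threshold graphs, and the classes of folded linear forests, which are described by almost periodic words over finite alphabets.
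We determine all the minimal classes. The conjectured list is incomplete: one has to add the classes described by almost periodic words
over infinite alphabets that satisfy an explicit structural condition. Each additional class is also a minimal class of unbounded clique-width.
It follows that the conjectured list is sufficient for classes of bounded clique-width and for classes with finitely many forbidden induced subgraphs,
and that boundedness of shrub-depth can be decided from a finite list of forbidden induced subgraphs.
\end{abstract}

\section{Introduction}

A class of graphs is {\it hereditary} if deleting a vertex never takes a graph out of the class.
One of the most informative ways to describe a graph parameter is to list the minimal hereditary classes in which it is unbounded.
There are three such classes for tree-depth and nine for neighbourhood diversity (see \cite{ALM,Lozin}).
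The list may also be infinite, as it is for the classes whose speed reaches the Bell numbers \cite{BBW,ACFL}.

The parameter studied in this paper is {\it shrub-depth} \cite{shrub}, which stands to clique-width as tree-depth stands to tree-width.
For a hereditary class, bounded shrub-depth is equivalent to each of the following:
\begin{itemize}
\item rank-depth is bounded \cite{DKO};
\item some path is excluded as a vertex-minor \cite{KMOW};
\item first-order logic and monadic second-order logic have the same expressive power in the class \cite{GH,Mah}.
\end{itemize}

Alecu, Lozin and Malyshev \cite{ALM} proved that exactly two minimal classes of unbounded shrub-depth consist of bipartite permutation graphs,
namely the chain graphs and the linear forests. They proposed the following answer for arbitrary graphs.
Informally, a folded linear forest is obtained from a path by colouring its vertices almost periodically with finitely many colours,
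complementing the edges between prescribed pairs of colours, and deleting vertices.

\begin{conjecture}[{\cite[Conjecture 1]{ALM}}]\label{conj}
Each hereditary class of unbounded shrub-depth contains a minimal one. A class is minimal exactly when it is the class of chain graphs,
of complements of chain graphs, of threshold graphs, or a class of folded linear forests.
\end{conjecture}

The closest result is due to M\"ahlmann \cite{Mah}. He showed that, apart from the first three classes, unbounded shrub-depth is always witnessed by
disjoint unions of long paths in which the edges between some pairs of layers have been complemented.
The existence of minimal classes can be deduced from this by Zorn's lemma. However, his theorem allows an arbitrary pattern of complementations,
with a new colour for every layer, and it does not say which patterns give minimal classes.

In the present paper we find all the minimal classes (Theorem~\ref{thm:main}). We show that the pattern can always be chosen almost periodic,
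provided that countably many colours are allowed, and that minimality is captured by a tree structure of finite height on the set of colours.
This settles Conjecture~\ref{conj} and has the following consequences.
\begin{itemize}
\item The conjectured list is incomplete. It consists precisely of those minimal classes that have bounded clique-width.
The simplest missing class is that of the power graphs of Lozin, Razgon and Zamaraev \cite{LRZ}.
\item For a class with finitely many forbidden induced subgraphs the conjectured list suffices, and boundedness of shrub-depth is decidable.
\item The boundary classes for well-quasi-ordering are determined in the universe of all classes that do not contain the chain graphs,
their complements or the threshold graphs. Atminas and Brignall \cite{AB} determined them for classes of finite distinguishing number, which form a part of this universe.
\end{itemize}

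Section~\ref{sec:def} contains the definitions and the statement of the main theorem.
In Section~\ref{sec:runs} we interpret the tree structure in terms of shrub-depth and prove that the listed classes are minimal.
The central step is made in Section~\ref{sec:ribbons}, where an extremal choice among M\"ahlmann's obstructions produces a pattern with this structure.
In Section~\ref{sec:periodic} we make the pattern almost periodic. Sections~\ref{sec:cw} and~\ref{sec:finite} present the consequences.

We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and $\oplus$ is addition modulo $2$.
Classes consist of finite simple graphs, while some auxiliary graphs are countable or have loops.
For a graph $G$ we put $G(x,y)=1$ if $xy$ is an edge, and $G(x,y)=0$ otherwise. In particular, $G(x,x)=1$ only if there is a loop at $x$.
In a rooted tree, the root has depth $0$ and each node counts as its own ancestor. A node lies {\it below} its ancestors,
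and two nodes are {\it comparable} if one lies below the other. The depth of the deepest common ancestor of $x$ and $y$ is denoted by $\delta(x,y)$.

\section{Shrub-depth and folded linear forests}
\label{sec:def}

\subsection{Tree-models and known obstructions}

\begin{definition}
A {\it tree-model} of a graph $G$, of height $d$ and with $c$ colours, consists of a rooted tree whose leaves are the vertices of $G$ and all have depth $d$,
a colouring $\chi:V(G)\to[c]$, and a function $\sigma$ such that
$$G(x,y)=\sigma(\chi(x),\chi(y),\delta(x,y))$$
for all distinct vertices $x,y$. A class has {\it bounded shrub-depth} if there are $c$ and $d$ such that each of its graphs has such a model.
\end{definition}

The tree can be recovered from the values of $\delta$ on pairs of vertices, and these values are subject only to conditions on triples.
By K\"onig's lemma, a countable graph therefore has a tree-model of height $d$ with $c$ colours whenever all its finite induced subgraphs do.
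Nodes of this model may have infinitely many children.

Let $Z_t$ be the bipartite graph with parts $\{a_1,\ldots,a_t\}$ and $\{b_1,\ldots,b_t\}$ in which $a_ib_j$ is an edge if and only if $i\le j$.
The {\it chain graphs} are the induced subgraphs of the graphs $Z_t$, and turning one part of a chain graph into a clique gives a {\it threshold graph}.
We call the classes of chain graphs, of their complements and of threshold graphs the three {\it chain-like} classes.

A {\it flipped $Z_t$} arises from $Z_t$ by complementing any choice of the following: the first part, the second part, the set of pairs between the parts.
A {\it flipped $tP_t$} is a graph $G$ with vertices $v_{i,p}$, where $i,p\in[t]$, for which there is a symmetric function $f:[t]^2\to\{0,1\}$ such that distinct vertices satisfy
\begin{equation}\label{eq:flip}
G(v_{i,p},v_{j,q})=
\begin{cases}
f(p,q)\oplus 1&\text{if $i=j$ and $|p-q|=1$,}\\
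f(p,q)&\text{otherwise.}
\end{cases}
\end{equation}
We say that $v_{i,p}$ lies in {\it thread} $i$ at {\it position} $p$. In the first case of (\ref{eq:flip}) the two vertices are {\it consecutive}.
A {\it run} of a set $Y$ of vertices is a maximal subset of $Y$ of the form $\{v_{i,p},v_{i,p+1},\ldots,v_{i,q}\}$.

\begin{theorem}[M\"ahlmann \cite{Mah}]\label{thm:mah}
A hereditary class has bounded shrub-depth if and only if, for some $t$, it contains no flipped $Z_t$ and no flipped $tP_t$.
\end{theorem}

In particular, the chain-like classes have unbounded shrub-depth. Their proper hereditary subclasses have bounded neighbourhood diversity
(see \cite{Lozin} or \cite[Section 4.1]{ALM}), that is, tree-models of height $1$ with boundedly many colours. So these three classes are minimal.

We also need a rank known in model theory as Shelah's $2$-rank and in learning theory as the Littlestone dimension.
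Let $S$ be a set of vertices of a graph $G$. We put $\dim S\ge0$ if $S$ is nonempty, and $\dim S\ge r+1$ if there is a vertex $z$ of $G$
such that both $S\cap N(z)$ and $S\setminus N(z)$ have dimension at least $r$. Enlarging a set cannot decrease its dimension.

\begin{lemma}\label{lem:stable}
Let $\cX$ be a hereditary class containing no chain-like class. Then $\cX$ contains no flipped $Z_t$ for all large $t$,
and there is a number $R$ such that every vertex set of every graph in $\cX$ has dimension at most $R$.
\end{lemma}

\begin{proof}
Complementing the pairs between the parts of $Z_t$ leaves a copy of $Z_{t-1}$.
Hence a flipped $Z_t$ with $t$ large contains, as induced subgraphs, all graphs of any given order from one of the chain-like classes.
This proves the first assertion.

By a theorem of Hodges \cite{Hodges}, for every $h$ a graph with a set of sufficiently large dimension has vertices $a_1,\ldots,a_h,b_1,\ldots,b_h$
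such that $a_i$ is adjacent to $b_j$ if and only if $i\le j$. After passing to a subset of the indices these vertices are all distinct,
and by Ramsey's theorem each side is a clique or an independent set. For large $h$ we obtain a flipped $Z_t$.
\end{proof}

\subsection{Words over countable alphabets}

A {\it coded word} is a pair $(w,K)$, where $K$ is a graph with loops allowed on a finite or countable alphabet $A$,
and $w=w_1w_2\ldots$ is an infinite word over $A$ in which every letter occurs.
Let $U^*(w,K)$ be the graph with vertices $v_{i,p}$, where $i,p\in\N$, defined by (\ref{eq:flip}) with $f(p,q)=K(w_p,w_q)$.
Let $U(w,K)$ be the subgraph induced by its first thread. We use three hereditary classes:
\begin{itemize}
\item $\cP(w,K)$ consists of the finite induced subgraphs of $U(w,K)$;
\item $\cQ(w,K)$ consists of the finite induced subgraphs of $U^*(w,K)$;
\item $\cQ_\ell(w,K)$ consists of the subgraphs of $U^*(w,K)$ induced by finite sets all of whose runs have at most $\ell$ vertices.
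\end{itemize}

A coded word is {\it reduced} if distinct letters have distinct neighbourhoods in $K$.
Identifying letters with equal neighbourhoods makes any coded word reduced and does not change $U^*(w,K)$.

A {\it factor} of $w$ is a finite block of consecutive letters. The word is {\it almost periodic} if each factor occurs inside every sufficiently long factor.
In this case every prefix has infinitely many occurrences that are far apart, and these can play the role of different threads. Therefore
\begin{equation}\label{eq:PQ}
\cP(w,K)=\cQ(w,K)\qquad\text{whenever $w$ is almost periodic.}
\end{equation}
A {\it class of folded linear forests} \cite{ALM} is a class $\cP(w,K)$ with $w$ almost periodic and $A$ finite.
For infinite alphabets we need a further condition.

\begin{definition}
An {\it $\ell$-model} of $(w,K)$ consists of a rooted tree of finite height, a map assigning to each letter $a$ a node $h(a)$, called its {\it home},
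and a colouring of the letters with finitely many colours, such that
\begin{itemize}
\item[(M1)] any two letters that occur in a common factor of length $\ell$ have comparable homes;
\item[(M2)] for all letters $a,b$, equal or not, $K(a,b)$ is determined by the colours of $a$ and $b$ and the number $\delta(h(a),h(b))$.
\end{itemize}
A coded word is {\it shallow} if it has an $\ell$-model for every $\ell\in\N$.
\end{definition}

By refining the colouring, we always assume that the colour of a letter determines the depth of its home.
Over a finite alphabet every coded word is shallow: take a tree with one node and give each letter its own colour.
We can now state the main result.

\begin{theorem}\label{thm:main}
Every hereditary class of unbounded shrub-depth contains a minimal hereditary class of unbounded shrub-depth.
The minimal classes are precisely
\begin{itemize}
\item the three chain-like classes, and
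\item the classes $\cP(w,K)$, where $(w,K)$ is a shallow coded word and $w$ is almost periodic.
\end{itemize}
\end{theorem}

\section{Short runs and models}
\label{sec:runs}

In this section we show that $(w,K)$ has an $\ell$-model exactly when $\cQ_\ell(w,K)$ has bounded shrub-depth, assuming that the coded word is reduced.
We start with the easier direction.

\begin{lemma}\label{lem:model-to-sd}
If $(w,K)$ has an $\ell$-model, then $\cQ_\ell(w,K)$ has bounded shrub-depth.
\end{lemma}

\begin{proof}
Let the model have height $d$, and let $Y$ be a finite set whose runs have at most $\ell$ vertices.
By (M1), the homes of the letters of a run lie on one path from the root. To the deepest of them attach a new path ending at depth $d+1$,
and make the vertices of the run the children of its last node. Do this separately for each run, and delete the nodes with no vertex of $Y$ below them.
Colour each vertex by the colour of its letter together with its index in its run.

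Let $x,y\in Y$ be distinct vertices with letters $a,b$. As $h(a)$ is an ancestor of $x$ and $h(b)$ is an ancestor of $y$,
the number $\delta(h(a),h(b))$ is the minimum of $\delta(x,y)$ and the depths of $h(a)$ and $h(b)$.
By (M2), the colours of $x,y$ and $\delta(x,y)$ determine $K(a,b)$. They also determine whether $x$ and $y$ are consecutive,
since this happens exactly when $\delta(x,y)=d+1$ and the indices differ by one. We have built a tree-model whose height and number of colours do not depend on $Y$.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $(w,K)$ is shallow and $w$ is almost periodic, then $\cP(w,K)$ is a minimal hereditary class of unbounded shrub-depth.
\end{lemma}

\begin{proof}
By (\ref{eq:PQ}) the class contains a flipped $tP_t$ for every $t$, so its shrub-depth is unbounded.
Let $\cY$ be a hereditary subclass that omits some $F\in\cP(w,K)$. There is a prefix $u$ of $w$ such that the positions of any occurrence of $u$
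induce a graph containing $F$ as an induced subgraph. Choose $\ell$ so that every factor of length $\ell$ contains $u$.
Then a vertex set of $U(w,K)$ inducing a graph from $\cY$ has no run with $\ell$ or more vertices.
Thus $\cY\subseteq\cQ_\ell(w,K)$, and Lemma~\ref{lem:model-to-sd} applies.
\end{proof}

\begin{lemma}\label{lem:sd-to-model}
If $(w,K)$ is reduced and $\cQ_\ell(w,K)$ has bounded shrub-depth, then $(w,K)$ has an $\ell$-model.
\end{lemma}

\begin{proof}
For every factor of $w$ of length $\ell$ take infinitely many runs of $U^*(w,K)$ that spell it, using a separate thread for each run.
Let $G$ be the countable graph induced by all these runs, and let $\lambda(y)$ denote the letter of a vertex $y$. Every letter appears in $G$.
The finite induced subgraphs of $G$ belong to $\cQ_\ell(w,K)$, so $G$ has a tree-model $(T,\chi,\sigma)$ of finite height with, say, $c$ colours.

Let $\nu$ be a node and $\gamma$ a colour. We say that $(\nu,\gamma)$ {\it represents} a letter $a$
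if infinitely many children of $\nu$ have below them a vertex with letter $a$ and colour $\gamma$. In this case
\begin{equation}\label{eq:rep}
K(a,\lambda(y))=\sigma(\gamma,\chi(y),\delta(\nu,y))\qquad\text{for every vertex $y$ of $G$.}
\end{equation}
Indeed, among those vertices we can pick one that is not in the run of $y$ and does not lie below the same child of $\nu$ as $y$.

\medskip\noindent
{\it All letters of a factor of length $\ell$ are represented at a common node.}
Let $(x^i_1,\ldots,x^i_\ell)$, $i\in\N$, be the runs spelling the factor. Passing to a subsequence, we may assume that $\chi(x^i_s)$ does not depend on $i$.
Since $T$ has finite height, we may also assume that the vertices $x^i_1$ lie below pairwise distinct children $C_i$ of one node $\nu$.
We show by induction on $s$ that $x^i_s$ lies below $C_i$ for all $i$. Suppose this is true for $s<\ell$, and let $y=x^i_{s+1}$.
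Choose $j\ne i$ such that $y$ is not below $C_j$. The vertices $x^i_s$ and $x^j_s$ have the same letter, but only the first is consecutive with $y$.
So exactly one of them is adjacent to $y$. Their colours agree, and hence $\delta(x^i_s,y)\ne\delta(x^j_s,y)$.
If $y$ were not below $C_i$, both numbers would equal $\delta(\nu,y)$. This completes the induction, and $\nu$ is the required node.

\medskip
Define $h(a)$ as the deepest common ancestor of all nodes at which $a$ is represented.
The homes of the letters of a factor of length $\ell$ are then ancestors of a single node, which gives (M1).

\medskip\noindent
{\it Each node $\mu$ is the home of at most $2c^2+c$ letters.}
As the coded word is reduced, a letter $a$ is determined by the function $y\mapsto K(a,\lambda(y))$.
By (\ref{eq:rep}), at most $c$ letters are represented at $\mu$ itself. Any other letter $a$ with home $\mu$ is represented by two pairs
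$(\nu,\gamma)$ and $(\nu',\gamma')$, where $\nu$ and $\nu'$ lie below distinct children $C$ and $C'$ of $\mu$. Put
$$\varphi(y)=\sigma(\gamma,\chi(y),\delta(\mu,y)),\qquad \varphi'(y)=\sigma(\gamma',\chi(y),\delta(\mu,y)).$$
By (\ref{eq:rep}), $K(a,\lambda(y))$ equals $\varphi(y)$ if $y$ is not below $C$, and equals $\varphi'(y)$ if $y$ is not below $C'$.
The set $D=\{y:\varphi(y)\ne\varphi'(y)\}$ depends only on $\mu,\gamma,\gamma'$, and outside $D$ the value $K(a,\lambda(y))$ is known.
Every vertex of $D$ lies below $C$ or $C'$. If $D$ is nonempty, fix $y_0\in D$. The value at $y_0$ tells us which of $C,C'$ has $y_0$ below it,
and the vertices of $D$ not below that child lie below the other one. So the value at $y_0$ determines all values on $D$.
Thus each pair $(\gamma,\gamma')$ accounts for at most two letters.

\medskip
It remains to colour the letters. Number the letters at each home from $1$ to at most $2c^2+c$,
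and choose for each letter $b$ a pair $(\nu_b,\gamma_b)$ representing it. The colour of $b$ records the depth of $h(b)$, the number of $b$, the colour $\gamma_b$,
and the table of values $K(a,b)$ for all letters $a$ whose home is an ancestor of $h(b)$. The table is indexed by the depth of $h(a)$ and the number of $a$,
so there are finitely many colours.

The colours of $a,b$ and $\delta(h(a),h(b))$ show whether the two homes are comparable. If they are, $K(a,b)$ is read from one of the two tables.
If they are not, apply (\ref{eq:rep}) to $(\nu_a,\gamma_a)$ and a vertex below $\nu_b$ with letter $b$ and colour $\gamma_b$.
This gives $K(a,b)=\sigma(\gamma_a,\gamma_b,\delta(h(a),h(b)))$, and (M2) follows.
\end{proof}

\section{Ribbons and ranks}
\label{sec:ribbons}

Throughout this section and the next, $\cX$ is a hereditary class of unbounded shrub-depth that contains no chain-like class,
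and $R$ is the bound from Lemma~\ref{lem:stable}. Our aim is to find a shallow coded word with $\cQ(w,K)\subseteq\cX$.

An arbitrary flipped $tP_t$ need not be a good starting point, because its short runs may contain another large graph of the same kind.
We show that passing to this second graph increases a suitable rank somewhere in every short stretch of positions. An extremal choice then rules this out.

Let $G\in\cX$, and consider an induced flipped $nP_n$ in $G$, with vertices $v_{i,p}$ and function $f$. The {\it shadow} of a position $p$ is the set
$$S_p=\{x\in V(G):\ G(x,v_{i,q})=f(p,q)\text{ for all }i,q\in[n]\}.$$
If all shadows are nonempty, we call the flipped $nP_n$, together with its host $G$, a {\it ribbon of size $n$}.
The {\it rank} of a position $p$ is $\rho(p)=\dim S_p\in\{0,\ldots,R\}$.
There are ribbons of every size: by Theorem~\ref{thm:mah} and Lemma~\ref{lem:stable}, $\cX$ contains a flipped $(n+1)P_{n+1}$,
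and its last thread supplies the shadows for the first $n$ threads and positions.

A {\it $k$-window} of a ribbon is a sequence of positions of the form $p,p+1,\ldots,p+k-1$ or $p,p-1,\ldots,p-k+1$.
Its {\it profile} is the word formed by the ranks of these positions. Profiles of equal length are compared lexicographically.

We define words $\pi_k\in\{0,\ldots,R\}^k$ and {\it $k$-good} ribbons recursively. Every ribbon is $0$-good.
For $k\ge1$, let $\pi_k$ be the largest word for which there are arbitrarily large $(k-1)$-good ribbons in which every $k$-window has profile at least $\pi_k$.
A ribbon is $k$-good if it is $(k-1)$-good and every $k$-window has profile at least $\pi_k$.
The word $0\ldots0$ is always a candidate, so $\pi_k$ is well defined and there are arbitrarily large $k$-good ribbons for each $k$.

\begin{lemma}\label{lem:good}
For every $k$ there is a number $t$ with the following property. Let $Y$ be a set of vertices of a $k$-good ribbon of size $n$.
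Suppose that all positions of vertices of $Y$ lie between $k$ and $n-k+1$, and that every run of $Y$ has fewer than $k$ vertices.
Then $Y$ contains no induced flipped $tP_t$.
\end{lemma}

\begin{proof}
By the maximality of $\pi_k$, there is $s\ge k$ such that
\begin{equation}\label{eq:max}
\text{every $(k-1)$-good ribbon of size $s$ has a $k$-window of profile at most $\pi_k$.}
\end{equation}
Put $t=(2s+1)\big((R+1)^s+s+2\big)$, and suppose that $Y$ contains an induced flipped $tP_t$, with function $f'$.
Keep only its first $s$ positions, and call its threads {\it strands}. The symbols $f,S_p,\rho$ and the word ``consecutive'' refer to the given ribbon, whose host is $G$.

Two strands are in conflict if a vertex of one is consecutive with a vertex of the other. Each strand is in conflict with at most $2s$ others,
so there are $(R+1)^s+s+2$ strands without conflicts. Among them we find two strands $y_1,\ldots,y_s$ and $z_1,\ldots,z_s$
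such that $\rho(p_x)=\rho(q_x)$ for all $x\in[s]$, where $p_x$ and $q_x$ are the positions of $y_x$ and $z_x$ in the given ribbon.
Take $s$ further strands from this conflict-free family. They form a flipped $sP_s$; let $S'_x$ be its shadows in $G$.

\medskip\noindent
(a) {\it $S'_x\supseteq S_{p_x}\cup S_{q_x}$ for every $x\in[s]$.}
Let $u$ be the vertex number $x'$ of one of the $s$ strands, and let $r$ be its position in the given ribbon.
As $y_x$ and $u$ lie in different strands and are not consecutive, $f'(x,x')=G(y_x,u)=f(p_x,r)$.
Every $v\in S_{p_x}$ satisfies $G(v,u)=f(p_x,r)$, and so belongs to $S'_x$. The argument for $S_{q_x}$ is the same.

\medskip
By (a), the $s$ strands form a new ribbon, and its rank function satisfies $\rho'(x)\ge\rho(p_x)$.
Call $x\in[s]$ {\it moving} if $f(p_x,r)\ne f(q_x,r)$ for some $r\in[n]$.

\medskip\noindent
(b) {\it If $x$ is moving, then $\rho'(x)>\rho(p_x)$.}
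Indeed, $v_{1,r}$ is adjacent to all vertices of one of the sets $S_{p_x},S_{q_x}$ and to no vertex of the other.
Both sets have dimension $\rho(p_x)$ and are contained in $S'_x$.

\medskip\noindent
(c) {\it If $x$ is not moving and $|x-x'|=1$, then $y_x$ and $y_{x'}$ are consecutive.}
Indeed,
$$G(y_x,y_{x'})\ne f'(x,x')=G(z_x,y_{x'})=f(q_x,p_{x'})=f(p_x,p_{x'}),$$
and by (\ref{eq:flip}) this is possible only for consecutive vertices.

\medskip
Now let $x_1,\ldots,x_j$ be a $j$-window of the new ribbon, with $j\le k$. Let $m$ be the least index such that $x_m$ is moving, and let $m=j$ if there is none.
By (c), each of the vertices $y_{x_1},\ldots,y_{x_m}$ is consecutive with the next. They are distinct, so they follow one thread in one direction.
Hence $p_{x_1},\ldots,p_{x_m}$ is the beginning of a $j$-window $W$ of the given ribbon; there is room for $W$ because $k\le p_{x_1}\le n-k+1$.

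If no $x_i$ is moving, the profile of $x_1,\ldots,x_j$ is at least that of $W$ in every entry.
Otherwise it is at least as large in the first $m-1$ entries and, by (b), strictly larger in entry $m$.
In both cases it is at least $\pi_j$, and in the second case it is greater than $\pi_j$.
For $j=k$ the first case cannot occur, as it would give a run of $Y$ with at least $k$ vertices.
So the new ribbon is $(k-1)$-good and all its $k$-windows have profile greater than $\pi_k$, contrary to (\ref{eq:max}).
\end{proof}

A symmetric function $f:\N^2\to\{0,1\}$ will be called a {\it pattern}. Identifying $p$ and $q$ whenever $f(p,\cdot)=f(q,\cdot)$
turns the word $123\ldots$ into a reduced coded word $(w,K)$ with $K(w_p,w_q)=f(p,q)$. We call it the coded word of $f$,
and we write $\cQ(f)$ and $\cQ_\ell(f)$ for its classes. With the topology of pointwise convergence, the set of patterns is compact.

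\begin{lemma}\label{lem:shallow}
There is a pattern $f_0$ such that $\cQ(f_0)\subseteq\cX$ and $\cQ_\ell(f_0)$ has bounded shrub-depth for every $\ell$.
\end{lemma}

\begin{proof}
For each $k$ choose a $k$-good ribbon of size at least $3k$, with function $f$, and put $f_k(p,q)=f(k+p,k+q)$ for $p,q\in[k]$.
By K\"onig's lemma there is a pattern $f_0$ that, for every $n$, agrees on $[n]^2$ with infinitely many of the functions $f_k$.

A graph in $\cQ_\ell(f_0)$ is induced by a set with runs of at most $\ell$ vertices, within the first $n$ threads and positions for some $n$.
Take $k\ge\max(n,\ell+1)$ such that $f_k$ agrees with $f_0$ on $[n]^2$. Adding $k$ to all positions embeds the graph into the $k$-th ribbon and preserves runs.
So the graph belongs to $\cX$. The ribbon is $(\ell+1)$-good, and the positions used lie between $k+1$ and $2k$.
By Lemma~\ref{lem:good}, the graph has no induced flipped $tP_t$, where $t$ depends only on $\ell$ and $\cX$.
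Lemma~\ref{lem:stable} and Theorem~\ref{thm:mah} now show that $\cQ_\ell(f_0)$ has bounded shrub-depth.
Finally, $\cQ(f_0)$ is the union of the classes $\cQ_\ell(f_0)$.
\end{proof}

\section{Almost periodic words and minimal classes}
\label{sec:periodic}

Over a finite alphabet, every infinite word has an almost periodic limit of shifts. Over an infinite alphabet this may fail, since no letter need repeat at all.
The next lemma shows that models provide the missing repetitions. Its proof adapts the familiar argument for Brown's lemma on piecewise syndetic sets \cite{Brown}.
We say that a finite word is {\it $g$-dense} in an interval $I$ of positions of $w$ if one of its occurrences starts among any $g$ consecutive positions of $I$.

\begin{lemma}\label{lem:dense}
Let $(w,K)$ be a reduced coded word with an $(\ell+1)$-model. Then there is a number $g$ and there are arbitrarily long intervals
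in each of which some word of length $\ell$ is $g$-dense.
\end{lemma}

\begin{proof}
For a position $p$, let $\nu_p$ be the deepest of the homes of $w_p,\ldots,w_{p+\ell-1}$. By (M1), these homes are ancestors of $\nu_p$,
and the nodes $\nu_p$ and $\nu_{p+1}$ are comparable. The {\it priority} of $p$ consists of the depth of $\nu_p$ and the sequence of colours of these $\ell$ letters.
There are finitely many priorities. Order them linearly, comparing depths first.

By (M2), two letters with the same home and colour have the same neighbourhood in $K$, and so they are equal.
Since colours determine the depths of homes, the node $\nu_p$ and the priority of $p$ together determine the factor $w_p\ldots w_{p+\ell-1}$.

Let $\tau$ be the largest priority for which there are arbitrarily long intervals containing only priorities at least $\tau$, and let $e$ be its depth.
By maximality, there is $g$ such that any $g$ consecutive positions include one of priority at most $\tau$.
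Let $I$ be an interval containing only priorities at least $\tau$. The nodes $\nu_p$ with $p\in I$ have depth at least $e$, and successive ones are comparable,
so they all have the same ancestor at depth $e$. For positions of priority $\tau$ this ancestor is $\nu_p$ itself.
Hence all these positions carry the same factor, which is $g$-dense in $I$.
\end{proof}

\begin{lemma}\label{lem:ap}
There is a reduced shallow coded word $(w,K)$ such that $w$ is almost periodic and $\cP(w,K)\subseteq\cX$.
\end{lemma}

\begin{proof}
Take $f_0$ from Lemma~\ref{lem:shallow}, and let $\Omega$ be the set of patterns $f$ with $\cQ_\ell(f)\subseteq\cQ_\ell(f_0)$ for all $\ell$.
This set is nonempty and closed. It is also invariant under the shifts $f(p,q)\mapsto f(p+r,q+r)$, where $r\ge0$.
Every $f\in\Omega$ satisfies $\cQ(f)\subseteq\cX$, and its coded word is shallow by Lemma~\ref{lem:sd-to-model}.

Let $\Omega(j,g)$ be the set of $f\in\Omega$ for which the prefix of length $j$ of the coded word of $f$ is $g$-dense in $\N$.
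Explicitly, every interval $J$ of length $g$ must contain a position $p$ with
\begin{equation}\label{eq:dense}
f(p+i,\cdot)=f(1+i,\cdot)\qquad\text{for }0\le i<j.
\end{equation}
For each $J$ this is a finite union of closed conditions, so $\Omega(j,g)$ is closed.
We choose numbers $g_0,g_1,\ldots$ such that $\Omega_j=\bigcap_{i\le j}\Omega(i,g_i)$ is nonempty for every $j$. To start, let $g_0=1$, so that $\Omega_0=\Omega$.

Suppose that $f\in\Omega_j$, let $(w,K)$ be its coded word, and let $u$ be the prefix of $w$ of length $j$.
Apply Lemma~\ref{lem:dense} with $\ell=g_j+j$, and let $g_{j+1}$ be the number it provides.
Every factor of length $\ell$ contains a factor of length $j+1$ that begins with $u$.
Therefore, for every $N$, there is a position $r_N$ such that the factor of length $j+1$ starting at $r_N$ begins with $u$
and is $g_{j+1}$-dense in the interval $[r_N,r_N+N]$.

Let $f^N$ be the shift of $f$ that moves $r_N$ to position $1$. Positions carrying equal letters still do so after a shift.
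As $u$ occurs at $r_N$, we get $f^N\in\Omega_j$. Moreover, $f^N$ satisfies the condition defining $\Omega(j+1,g_{j+1})$ for all intervals $J\subseteq[N]$.
Any limit point of the sequence $f^N$ therefore lies in $\Omega_{j+1}$.

By compactness, some pattern belongs to all the sets $\Omega_j$. In its coded word every prefix, and hence every factor, recurs with bounded gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The chain-like classes are minimal, as noted after Theorem~\ref{thm:mah}, and the other listed classes are minimal by Lemma~\ref{lem:minimal}.
By Lemma~\ref{lem:ap}, every hereditary class of unbounded shrub-depth contains a listed class. If the class is itself minimal, the two coincide.
\end{proof}

The proof shows that the coded words in Theorem~\ref{thm:main} can be taken reduced.

\section{Clique-width and minimal classes}
\label{sec:cw}

We now compare Theorem~\ref{thm:main} with Conjecture~\ref{conj}. We use a standard property of clique-width.
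If $G$ has clique-width at most $r$ and $W$ is a set of at least two vertices, then some set $Z\subseteq V(G)$ contains between one third and two thirds of $W$
and its vertices have at most $r$ distinct neighbourhoods outside $Z$. One takes for $Z$ the vertex set of a suitable subexpression of an $r$-expression.

\begin{lemma}\label{lem:cw}
Let $(w,K)$ be reduced and $w$ almost periodic. Then $\cP(w,K)$ has bounded clique-width if and only if the alphabet $A$ is finite.
\end{lemma}

\begin{proof}
If $A$ is finite, create the vertices from left to right, with one label for each letter and two more labels for the two most recent vertices.
This shows that clique-width is at most $|A|+2$.

Let $A$ be infinite, and suppose that clique-width is at most $r$ in $\cP(w,K)$. Choose $r+1$ letters and, for each pair of them,
a letter adjacent in $K$ to exactly one of the two. Let all these letters occur among the first $n$ positions.
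Let $G$ be the subgraph of $U^*(w,K)$ induced by the first $n$ positions of $6nr+3$ threads. By (\ref{eq:PQ}), $G\in\cP(w,K)$.
Let $W$ be the set of vertices at position $1$, and take $Z$ as above.

A thread that meets both $Z$ and its complement has consecutive vertices $v_{i,p}\in Z$ and $v_{i,q}\notin Z$.
If threads $i$ and $j$ give the same ordered pair $(p,q)$, then $v_{i,q}$ is adjacent to exactly one of $v_{i,p}$ and $v_{j,p}$.
So each ordered pair arises from at most $r$ threads, and at most $2nr$ threads are split.
Both $Z$ and its complement contain at least $2nr+1$ vertices of $W$. Hence one thread lies entirely in $Z$ and another entirely outside $Z$.
The $r+1$ chosen letters in the first thread have pairwise distinct neighbourhoods in the second, a contradiction.
\end{proof}

The chain-like classes have bounded clique-width, and so do all classes of bounded shrub-depth \cite{shrub}.
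Together with Theorem~\ref{thm:main} and Lemma~\ref{lem:cw}, this gives the following conclusion.

\begin{theorem}\label{thm:cw}
A minimal hereditary class of unbounded shrub-depth appears in Conjecture~\ref{conj} if and only if it has bounded clique-width.
Each of the remaining minimal classes is also a minimal hereditary class of unbounded clique-width.
In particular, a hereditary class of bounded clique-width has bounded shrub-depth if and only if it contains no chain-like class and no class of folded linear forests.
\end{theorem}

Such remaining classes do exist. Let $w=01020103\ldots$ be the {\it ruler word}, in which $w_p$ is the exponent of the largest power of $2$ dividing $p$.
It is almost periodic, because its prefix of length $2^j-1$ recurs after every multiple of $2^j$.
Let $K$ have a loop at every letter and no other edges. Given $\ell$, choose $j$ with $2^j\ge\ell$.
Place the letters $0,\ldots,j-1$ at the root, each with its own colour. Place every other letter at its own child of the root, and give all of these one further colour.
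A factor of length $\ell$ contains at most one letter that is at least $j$, so this is an $\ell$-model.
The coded word is thus shallow and reduced, and its alphabet is infinite. Hence $\cP(w,K)$ is a minimal class that is missing from Conjecture~\ref{conj}.

This is the class of power graphs from \cite{LRZ}. Its minimality with respect to clique-width is known \cite{LRZ,DS},
and the proof of Lemma~\ref{lem:minimal} follows the way runs are used in those papers. The same word gives many more minimal classes.

\begin{proposition}
Every class of bounded shrub-depth is contained in a minimal hereditary class of unbounded shrub-depth.
\end{proposition}

\begin{proof}
We may assume that the class is infinite. Let $K$ be the disjoint union of its graphs, with the vertices numbered $0,1,2,\ldots$, and let $w$ be the ruler word.
Join the tree-models of the graphs under a new root, and let the colour of each vertex also record which of the finitely many functions $\sigma$ its model uses.
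This is a tree-model of $K$. Given $\ell\le2^j$, move the letters $0,\ldots,j-1$ to the root with colours of their own,
and add to the colour of every other letter its adjacency to them. As above, we obtain an $\ell$-model, so $\cP(w,K)$ is minimal.
It contains every finite induced subgraph of $K$, since any finitely many letters occur at pairwise non-consecutive positions.
\end{proof}

Shallowness cannot be omitted from Theorem~\ref{thm:main}. If $w$ is the ruler word and $K$ is an infinite path,
then $\cP(w,K)$ contains all linear forests and also $C_4$, so it is not minimal.

\section{Finitely defined classes and boundary classes}
\label{sec:finite}

A hereditary class is {\it finitely defined} if it has finitely many minimal forbidden induced subgraphs.
In this section we show that such classes need no infinite alphabets, and we apply this to well-quasi-ordering.

\subsection{Periodic words and decidability}

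The passage from almost periodic to periodic words in the next lemma is the one used for finite alphabets in \cite{ACFL}.
It is available here because Theorem~\ref{thm:main} provides a word whose factors recur.

\begin{lemma}\label{lem:cut}
If a finitely defined class $\cX$ contains $\cP(w,K)$ with $w$ almost periodic, then it contains $\cP(w',K')$ for a periodic word $w'$ over a finite alphabet.
\end{lemma}

\begin{proof}
Let the minimal forbidden induced subgraphs of $\cX$ have at most $k$ vertices. The prefix of $w$ of length $k$ occurs again at some position $p+1>k$.
Let $w'$ be the word $w_1\ldots w_p$ repeated forever, and let $K'$ be the subgraph of $K$ induced by its letters.
The words $w$ and $w'$ agree in their first $p+k$ letters, so each factor of $w'$ of length at most $k$ is a factor of $w$.
A set of at most $k$ vertices of $U(w',K')$ can therefore be copied into $U^*(w,K)$, using a separate thread for each run.
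By (\ref{eq:PQ}), the graph it induces belongs to $\cX$. Thus $U(w',K')$ has no forbidden induced subgraph.
\end{proof}

\begin{theorem}\label{thm:decide}
A finitely defined class has bounded shrub-depth if and only if it contains no chain-like class and no class of folded linear forests given by a periodic word.
There is an algorithm that decides from the list of forbidden induced subgraphs whether this is the case.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:cut}.

A class $\cX$ contains a hereditary class $\cY$ exactly when none of the forbidden graphs of $\cX$ belongs to $\cY$.
This can be tested when $\cY$ is chain-like. It can also be tested when $\cY=\cP(w,K)$ and $w$ has period $p$:
gaps between vertices that exceed $p+1$ can be shortened by $p$, so every $k$-vertex graph of $\cY$ appears within the first $k(p+1)$ positions.

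The algorithm tests the three chain-like classes and then runs two searches in parallel.
One looks for a periodic coded word with $\cP(w,K)\subseteq\cX$. The other looks for a number $t$ such that $\cX$ contains none of the finitely many flipped $Z_t$ and flipped $tP_t$.
By the first assertion and Theorem~\ref{thm:mah}, exactly one of the searches succeeds.
\end{proof}

By the equivalences recalled in the introduction, the same algorithm decides whether rank-depth is bounded,
and whether first-order and monadic second-order logic have the same expressive power in the class. Our proof gives no bound on its running time.

\begin{problem}
What is the complexity of deciding whether a finitely defined class has bounded shrub-depth?
\end{problem}

\subsection{Well-quasi-ordering and boundary classes}

A class is {\it well-quasi-ordered} (wqo) if it has no infinite antichain with respect to induced subgraphs.
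Following Korpelainen, Lozin and Razgon \cite{KLR}, the intersection of a weakly decreasing sequence of hereditary classes that are not wqo is a {\it limit class},
and an inclusion-minimal limit class is a {\it boundary class}. We use the following known facts.
\begin{itemize}
\item A hereditary class fails to be a limit class exactly when it is both finitely defined and wqo (see \cite{KLR} and \cite[Section 3]{AB}).
\item A finitely defined class is wqo if and only if it contains no boundary class \cite{KLR}.
\item Every class of folded linear forests is a boundary class \cite{AB}.
\item The graphs with tree-models of a given height and a given number of colours form a finitely defined wqo class \cite{shrub}.
Consequently, every hereditary class of bounded shrub-depth is finitely defined and wqo.
\end{itemize}

\begin{theorem}\label{thm:boundary}
If $(w,K)$ is shallow and $w$ is almost periodic, then $\cP(w,K)$ is a boundary class.
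Conversely, every boundary class that contains no chain-like class has this form.
\end{theorem}

\begin{proof}
If $\cP(w,K)$ were finitely defined, it would contain a class of folded linear forests by Lemma~\ref{lem:cut}, and so it would not be wqo.
Hence $\cP(w,K)$ is a limit class. Its proper hereditary subclasses have bounded shrub-depth by Lemma~\ref{lem:minimal}, so none of them is a limit class.

Now let $\cX$ be a boundary class containing no chain-like class. Being a limit class, it has unbounded shrub-depth.
By Theorem~\ref{thm:main} it contains a class $\cP(w,K)$ of the stated form. We have just seen that this is a limit class, so it equals $\cX$.
\end{proof}

Theorem~\ref{thm:main} describes every minimal class, but the description is not unique.
For instance, two almost periodic words with the same factors and the same graph $K$ give the same class. We leave the following question open.

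\begin{problem}
When do two reduced shallow coded words, both almost periodic, define the same class?
\end{problem}

\end{document}
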